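# Half-turns of a line: short proofs for partial compactifications of line arrangements and for homology planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar Aguilar showed how to read the fundamental group of a partial compactification of a complex line arrangement complement from a wiring diagram. He also showed that some homology planes of log general type have infinite fundamental group. We give short, self-contained proofs of both theorems. The first proof, which includes the Randell–Arvola presentation, rests on one explicit homotopy: a real line making a half-turn. The second replaces the classification of homology planes by one inequality of divisors.

## 1. Statements and background

### Partial compactifications

Let $\mathcal A=L_1\cup\dots\cup L_N\subset\mathbb P^2$ be any complex line arrangement, and put $M=\mathbb P^2\setminus\mathcal A$. Blow up the points of multiplicity at least three. The total transform of $\mathcal A$ has normal crossings. Its components are the exceptional curves $E_p$ and the strict transforms of the lines, still written $L_i$.

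Let $I$ be a set of these components, $C$ the union of the others, and $P$ a set of nodes of $C$. Blow up $P$ and remove the strict transform of $C$. The result is the *partial compactification* $M(\mathcal A,I,P)$. It is obtained from $M$ by adding one irreducible curve for each $\iota\in I\cup P$.

### Wiring diagrams

Choose a point $O\in M$ that is not collinear with two singular points of $\mathcal A$. Choose affine coordinates $(x,z)$ in which the lines through $O$ are the lines $x=\text{const}$ and the line at infinity, with no singular point at infinity. Then $L_i$ is a graph $z=\ell_i(x)$, and the singular points $p$ have distinct abscissae $x_p$.

Let $\beta:[0,1]\to\mathbb C$ be a simple polygonal arc that contains each $x_p$ in the interior of one of its segments. The *wires* are the paths $\ell_i(\beta(t))$, and the *wiring diagram* consists of the graphs of their real parts. Positions of wires are counted by increasing real part. Number the lines by their initial positions.

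As usual, we make the diagram generic by multiplying $z$ by a generic constant and, if necessary, perturbing the wires slightly away from their ends and from the singular points. The real parts are then distinct except at finitely many interior times. At each such time there is one *vertex*, where the wires in consecutive positions $j,\dots,m$ cross transversally. There are two kinds:

- An *actual* vertex is a singular point $p$ of $\mathcal A$.
- At a *virtual* vertex, $m=j+1$ and the two wires have different imaginary parts. It is *positive* if the wire arriving in position $j+1$ has the larger imaginary part, and *negative* otherwise.

Label the wires $\lambda_1,\dots,\lambda_N$ at $t=0$. At a vertex with incoming labels $w_j,\dots,w_m$, put $s_k=w_k\cdots w_j$ and $s_{j-1}=1$. Change the labels along the wires by Arvola's rules:

$$
\begin{aligned}
&\text{actual or positive vertex:}&& w_k\longmapsto s_{k-1}^{-1}w_ks_{k-1}\quad(j\le k\le m),\\
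&\text{negative vertex:}&& w_j\longmapsto w_{j+1}w_jw_{j+1}^{-1},\qquad w_{j+1}\longmapsto w_{j+1}.
\end{aligned}
\tag{1}
$$

Every label is thus a conjugate of a generator. At an actual vertex $p$, put $c_p=w_m\cdots w_j$, and let $R_p$ be the relations saying that all cyclic permutations of this product are equal.

**Theorem 1** ([A2, Theorems 1.1 and 3.16]). *For all $\mathcal A$, $I$ and $P$,*

$$
\pi_1M(\mathcal A,I,P)\cong\big\langle\lambda_1,\dots,\lambda_N\ \big|\ \lambda_N\cdots\lambda_1,\ \ R_p\ (p\in\operatorname{Sing}\mathcal A),\ \ R_\iota\ (\iota\in I\cup P)\big\rangle,
$$

*where the relator $R_\iota$ is*

- *$\lambda_i$, if $\iota=L_i\in I$;*
- *$c_p$, if $\iota=E_p\in I$, or if $\iota=p\in P$ is a double point of $\mathcal A$;*
- *$wc_p$, if $\iota=E_p\cap L_i\in P$ and the wire of $L_i$ arrives at $p$ with label $w$.*

The sign convention for virtual vertices is immaterial: complex conjugation reverses all signs and replaces the surface by a homeomorphic one.

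A *homology plane* is a smooth affine complex surface with the integral homology of a point. It is of *log general type* if $K_Y+D$ is big for a smooth completion $Y$ with normal crossing boundary $D$.

**Theorem 2** (an explicit form of [A2, Theorem 1.2]). *Let $n\ge2$, $r=2n-1$ and $q=nr+1$. There is a homology plane $X_n$ of log general type with*

$$
\pi_1X_n\cong\langle \xi_0,\xi_1\mid \xi_0^n=\xi_1^q,\ (\xi_0\xi_1)^r=\xi_0^{2n}\rangle .
$$

*These groups are infinite and pairwise non-isomorphic.*

### Earlier proofs

The case $I=P=\varnothing$ of Theorem 1 is due to Randell [R] for real arrangements and to Arvola [Ar] in general. Cohen and Suciu [CS] recover it by computing the braid monodromy and applying Tietze transformations; see [GB] for a recent formulation. Aguilar Aguilar treated partial compactifications of real arrangements in [A1] and proved the general theorem in [A2].

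The proof in [A2] amalgamates one group for each vertex. It uses the presentation of the Hopf link group at actual vertices and the Wirtinger presentation at virtual ones. It then finds the words $R_\iota$ from Mumford's presentations of boundary manifolds [Mu]. A second and longer approach in [A2, §4] goes through the boundary manifold of the whole arrangement.

For the homology planes, [A2] uses the construction and acyclicity criterion of tom Dieck and Petrie [DP]. It proves general type by exclusion, using the classification of homology planes of logarithmic Kodaira dimension at most one and Zaidenberg's uniqueness theorem for absolutely minimal completions. I know of no later simplification of either proof.

### What is new

The contribution is the two proofs.

For Theorem 1, we use the real lines *between* the punctures of a fibre as generators. One homotopy then gives the rules at all three types of vertex and also the relations $R_p$. The words $R_\iota$ are boundaries of explicit discs. We do not assume the Randell–Arvola presentation, and we need no link groups, amalgams, braid words or boundary manifolds.

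For Theorem 2, general type follows from the inequality (4) below, without any classification theorem.

Several ideas are borrowed. The generators are the analogue of Dehn's generators for a knot group, and for two wires the half-turn formula is Dehn's crossing relation. Step 3 below is the classical argument of Zariski and van Kampen [vK]. Local product formulas for meridians go back to [Mu] and [F]. The surfaces $X_n$ come from the construction of [DP], with the configuration of [A2, Example 5.2] and different weights; see also [MS] for homology planes fibred by twice-punctured lines. The arguments for acyclicity and affineness are standard (compare [F]), and we include them in full.

## 2. Two standard facts

Loops are multiplied from left to right. A *meridian* of a curve is a loop freely homotopic to the boundary of a small transversal holomorphic disc.

**Filling.** *If $C$ is a closed algebraic curve in a connected smooth surface $Y$, then $\pi_1Y$ is obtained from $\pi_1(Y\setminus C)$ by killing one meridian of each irreducible component of $C$.*

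Indeed, a generic loop misses $C$, and a generic disc meets $C$ transversally at finitely many smooth points. All meridians of one component are conjugate, because that component minus $\operatorname{Sing}C$ is connected.

**Transport** ([FN]). *The punctured spheres $F_Z=\mathbb P^1\setminus Z$ form a fibre bundle, with section $\infty$, over the space of $N$-tuples $Z$ of distinct points of $\mathbb C$.*

Indeed, for $Z'$ near $Z$, the map $z\mapsto z+\sum_i\chi(z-z_i)(z_i'-z_i)$ identifies $F_Z$ with $F_{Z'}$. Here $\chi$ is a smooth function with small support and $\chi(0)=1$.

A motion $Z_t$ therefore identifies the groups $\pi_1(F_{Z_t},\infty)$. We call this identification *transport*. It depends only on the homotopy class of the motion, so the perturbation of the wires does not affect it. Any continuous family of based loops in the fibres realises it.

## 3. Proof of Theorem 1

### Step 1. The half-turn

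Regard a vertical real line in $\mathbb C$, oriented upwards, as a loop in $\mathbb P^1$ based at $\infty$.

**Lemma.** *Let $Z_t$, $0\le t\le1$, be a motion. Let $S$ be a vertical strip whose left edge $a$ and right edge $b$ never meet $Z_t$. Suppose that, for some path $\zeta$ in the interior of $S$, the rotating line*

$$\Lambda_t=\zeta(t)+\mathrm i\,e^{\pm \mathrm i\pi t}\,\mathbb R$$

*never meets $Z_t\cap S$. Let $u$ and $u'$ be the vertical lines $\Lambda_0$ and $\Lambda_1$, both oriented upwards. Then, under transport,*

$$u'=a\,u^{-1}b\ \text{ for the sign }+,\qquad u'=b\,u^{-1}a\ \text{ for the sign }-.$$

*Proof.* Take the sign $+$. For $0<t<1$, consider the loop that comes up $b$ from $\infty$, crosses the strip along $\Lambda_t$, and continues up $a$ to $\infty$. It avoids $Z_t$. Its corners on $b$ and on $a$ have heights

$$\operatorname{Im}\zeta(t)-d_b\cot\pi t\qquad\text{and}\qquad\operatorname{Im}\zeta(t)+d_a\cot\pi t,$$

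where $d_b,d_a>0$ are the distances from $\zeta(t)$ to the edges. Parametrise each of its three pieces proportionally to spherical arc length.

As $t\to0$, the first and last pieces shrink to $\infty$, and the loop tends to $u$. As $t\to1$, they fill out $b$ and $a$, and the loop tends to $b\,u'^{-1}a$. Hence $u=b\,u'^{-1}a$, which is the first formula. For the sign $-$, exchange left and right. ∎

### Step 2. The labels

Suppose the points of $Z$ have distinct real parts. For $0\le k\le N$, let $g_k$ be a vertical line avoiding $Z$ with exactly $k$ points on its left. Then $g_0=g_N=1$. The loop

$$\mu_k=g_kg_{k-1}^{-1}$$

is the standard lasso, which comes up from $\infty$ to the $k$-th point, circles it counterclockwise and returns. Thus $\pi_1F_Z=\langle\mu_1,\dots,\mu_N\mid\mu_N\cdots\mu_1\rangle$.

Between vertices, transport preserves each $g_k$. We now check that the Lemma applies at every vertex.

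*A virtual vertex of sign $\pm$.* Take a short time interval around the vertex, rescaled to $[0,1]$ with the crossing at $t=\frac12$. Choose a strip containing only the two crossing points, and let $\zeta$ be their midpoint. Let $d(t)$ be the point arriving in position $j+1$ minus the point arriving in position $j$. Then $\operatorname{Re}d$ has the sign of $\cos\pi t$, and $\pm\operatorname{Im}d>0$. Hence

$$\operatorname{Re}(e^{\mp \mathrm i\pi t}d)=\cos\pi t\,\operatorname{Re}d\pm\sin\pi t\,\operatorname{Im}d>0 .$$

So $\Lambda_t$ always separates the two points.

*An actual vertex $p$.* Translate $p$ to the origin, so that the lines through it are $z=\alpha_kx$. Take a thin strip $S=\{|\operatorname{Re}z|\le\delta\}$ and a point $\varepsilon\in\mathbb C$ on $\beta$ just before $0$. Choose $\varepsilon$ so small that, for $|x|\le|\varepsilon|$, the points $\alpha_kx$ lie in $|z|<\delta$, while the other points lie outside $S$ and have distinct real parts. We also require that the disc $|x|\le|\varepsilon|$ meet $\beta$ only in a diameter, and that these discs be disjoint for different $p$.

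We can bypass $0$ along either half-circle $x=\varepsilon e^{\pm \mathrm i\pi t}$. The points $\alpha_kx$ then rotate rigidly. Any vertical line passing between them can be rotated with them, and serves as $\Lambda_t$.

In both cases the points in positions $j,\dots,m$ reverse their order. Put $a=g_{j-1}$ and $b=g_m$, and mark the generators after the vertex with primes. The Lemma gives

$$
g'_{j+m-1-k}=
\begin{cases}
a\,g_k^{-1}b&\text{for the sign }+,\\
b\,g_k^{-1}a&\text{for the sign }-,
\end{cases}
\qquad j-1\le k\le m.
\tag{2}
$$

For $k=j-1$ and $k=m$ this just says that the edges of the strip are unchanged. The lines $g_k$ outside the strip are also unchanged.

Put $s_k=g_ka^{-1}=\mu_k\cdots\mu_j$. The wire arriving in position $k$ leaves in position $j+m-k$. For the sign $+$, formula (2) gives

$$\mu'_{j+m-k}=(a\,g_{k-1}^{-1}b)(a\,g_k^{-1}b)^{-1}=s_{k-1}^{-1}s_k=s_{k-1}^{-1}\mu_ks_{k-1}.$$

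For the sign $-$ and $m=j+1$, it gives $\mu_j'=b\,g_j^{-1}=\mu_{j+1}$. Since $\mu'_{j+1}\mu'_j=ba^{-1}=\mu_{j+1}\mu_j$, we also get $\mu'_{j+1}=\mu_{j+1}\mu_j\mu_{j+1}^{-1}$. These are exactly the rules (1).

Let $\beta^+$ be the path that follows $\beta$ but bypasses every $x_p$ along the half-circle of sign $+$. Let $F$ be the initial fibre, with lassos $\lambda_1,\dots,\lambda_N$. We have shown that *the labels are the lassos $\mu_k$, transported back to $F$ along $\beta^+$.*

### Step 3. The relations $R_p$

Blow up $O$ in $M$, which does not change the fundamental group. The function $x$ becomes a map to $\mathbb P^1$, and the exceptional curve is the section $z=\infty$.

Over $B=\mathbb C\setminus\{x_p\}_p$, this map is the bundle of punctured spheres from Section 2. Because it has a section, the homotopy exact sequence shows that its total space has fundamental group $\pi_1F\rtimes\pi_1B$.

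The missing fibres, over $\infty$ and over the $x_p$, are irreducible and transversal to the section. Their meridians can therefore be taken in the section, where they generate $\pi_1B$. By Filling, $\pi_1M$ is the largest quotient of $\pi_1F$ on which $\pi_1B$ acts trivially.

Since $\beta$ is simple, $B$ deformation retracts onto the union of the arc $\beta^+$ and the half-circles of sign $-$. So $\pi_1B$ has one generator for each such half-circle. Making this generator act trivially means equating the transports along the two half-circles at $p$. By (2), the resulting relations are

$$a\,g_k^{-1}b=b\,g_k^{-1}a\qquad(j\le k<m).\tag{3}$$

Substituting $g_k=s_ka$ and $b=c_pa$ turns (3) into $c_p=s_kc_ps_k^{-1}$, that is,

$$w_m\cdots w_j=(w_k\cdots w_j)(w_m\cdots w_{k+1})\qquad(j\le k<m).$$

These are the relations $R_p$. Hence

$$\pi_1(M,O)=\langle\lambda_1,\dots,\lambda_N\mid\lambda_N\cdots\lambda_1,\ R_p\ (p\in\operatorname{Sing}\mathcal A)\rangle .$$

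### Step 4. The relators $R_\iota$

By Filling, it remains to check that $R_\iota$ is a meridian of the curve added for $\iota$. For $\iota=L_i$ this is clear.

Let $p$ be any singular point, with the notation of Step 2, and put

$$Q=\{|x|\le|\varepsilon|,\ |z|\le\delta\}\setminus\mathcal A .$$

Take the base point $o=(\varepsilon,-\mathrm i\delta)$, joined to $O$ by the downward ray in its fibre. The strip $S$ contains only the punctures coming from lines through $p$. So $w_j,\dots,w_m$ are represented by lassos in the punctured disc $Q\cap\{x=\varepsilon\}$, and $c_p$ is represented by the boundary of this disc.

The circle acts on $Q$ by $(x,z)\mapsto(e^{\mathrm i\theta}x,e^{\mathrm i\theta}z)$. The based homotopy

$$\big((1-\tau)\varepsilon+\tau\varepsilon e^{\mathrm i\theta},\ -\mathrm i\delta e^{\mathrm i\theta}\big),\qquad0\le\tau\le1,$$

has $|z|=\delta$, so it stays in $Q$. It shows that *$c_p$ is the orbit of $o$*. This orbit bounds a disc in the complex line through $o$ and $p$. When $p$ is blown up, the disc becomes transversal to the exceptional curve and misses all the lines. So $c_p$ is a meridian of the exceptional curve. This covers both $\iota=E_p$ and a double point $\iota=p$.

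Finally, let $\iota=E_p\cap L_i$, where $L_i$ is the line $z=\alpha x$ with lasso $w$. In the coordinates $(x,v)$, where $v=z/x-\alpha$, the two branches at $\iota$ are the axes, and the circle rotates $x$ and fixes $v$.

Slide the base point along the tail of $w$ to a point $(x,v)=(\varepsilon,\eta)$ with $\eta$ small. Then $w$ becomes the circle $(\varepsilon,e^{\mathrm i\theta}\eta)$. The loop $c_p$ slides through orbits and becomes $(e^{\mathrm i\theta}\varepsilon,\eta)$. These circles are the two factors of a torus in $M$, so $wc_p$ is the diagonal $(e^{\mathrm i\theta}\varepsilon,e^{\mathrm i\theta}\eta)$. It bounds the disc $\{(\tau\varepsilon,\tau\eta):|\tau|\le1\}$. When $\iota$ is blown up, this disc becomes transversal to the new exceptional curve and misses the other components. So $wc_p$ is the required meridian. This proves Theorem 1. ∎

**Remark.** Suppose the components $L_i$ and $E_p$ are given orbifold weights. The orbifold fundamental group is the quotient of $\pi_1M$ by the corresponding powers of their meridians, that is, of $\lambda_i$ and $c_p$. This is [A2, Theorem 3.17].

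## 4. Proof of Theorem 2

### The surface

In $\mathbb P^1\times\mathbb P^1$, let $G$ be the sum of the six lines $V_i=\{x=i\}$ and $H_j=\{y=j\}$, for $i,j\in\{0,1,\infty\}$. Give four of its nine nodes a weight $k$:

| node $(i,j)$ | $(0,0)$ | $(0,1)$ | $(1,1)$ | $(\infty,\infty)$ |
|---|---|---|---|---|
| weight $k$ | $n$ | $n$ | $q$ | $r$ |

Over each of these nodes, blow up $k$ times: first at the node, and then each time at the point where the newest exceptional curve meets the strict transform of $V_i$. This replaces the node by a chain of $k$ rational curves from $H_j$ to $V_i$. In local coordinates with $V_i=\{x=0\}$ and $H_j=\{y=0\}$, the last exceptional curve is $\{y=0\}$ in the chart

$$x=vy^k .$$

Let $\sigma:Y\to\mathbb P^1\times\mathbb P^1$ be the resulting morphism. Let $E$ be the sum of the four last exceptional curves, and $D$ the sum of all other components of $\sigma^{-1}(G)$. Put $X=X_n=Y\setminus D$.

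### The fundamental group

The complement of $G$ is $(\mathbb P^1\setminus\{0,1,\infty\})^2$. Its fundamental group is

$$\langle\xi_0,\xi_1,\xi_\infty\mid\xi_0\xi_1\xi_\infty\rangle\times\langle\eta_0,\eta_1,\eta_\infty\mid\eta_0\eta_1\eta_\infty\rangle .$$

In the chart above, the disc $v=1$ is transversal to $E$ and is given by $(x,y)=(\tau^k,\tau)$. Its boundary is conjugate to $\xi_i^k\eta_j$. By Filling, $\pi_1X$ is obtained by imposing

$$\xi_0^n\eta_0=\xi_0^n\eta_1=\xi_1^q\eta_1=\xi_\infty^r\eta_\infty=1 .$$

Eliminate $\eta_0=\eta_1=\xi_0^{-n}$, $\eta_\infty=\xi_0^{2n}$ and $\xi_\infty=(\xi_0\xi_1)^{-1}$. This leaves the stated presentation. The commutation relations are redundant, since $\xi_0^n=\xi_1^q$ is automatically central.

Killing this central element gives the triangle group $\langle\xi_0,\xi_1\mid\xi_0^n,\xi_1^q,(\xi_0\xi_1)^r\rangle$. It is hyperbolic, because

$$\tfrac1n+\tfrac1q+\tfrac1r\le\tfrac12+\tfrac17+\tfrac13<1 .$$

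Classically, a hyperbolic triangle group is infinite and has trivial centre, and the largest finite order of an element is the largest of its three exponents. So $\pi_1X$ is infinite, and its quotient by its centre determines $q$, hence $n$.

In the abelianisation, since $2n=r+1$, the second relation reads $\xi_0=r\xi_1$. The first then reads $nr\,\xi_1=(nr+1)\xi_1$. Hence $H_1(X)=0$.

### Acyclicity

The five untouched nodes join the six lines in the chain

$$V_0-H_\infty-V_1-H_0-V_\infty-H_1 .$$

The other components of $D$ form chains hanging from the $H_j$. So $D$ is a tree of smooth rational curves. It has $6+\sum(k-1)=2+\sum k=b_2(Y)$ components.

Use integral coefficients. Lefschetz duality gives $H_i(X)\cong H^{4-i}(Y,D)$. Since $D$ is connected and $H^1(D)=H^1(Y)=H^3(Y)=0$, the exact sequence of the pair gives $H_3(X)=H_4(X)=0$ and

$$0\to H_2(X)\to H^2(Y)\to H^2(D)\to H_1(X)=0 .$$

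The map $H^2(Y)\to H^2(D)$ is thus a surjection between free abelian groups of equal rank, hence an isomorphism. Therefore $X$ is acyclic. Dually, the components of $D$ form a basis of $H_2(Y)=\operatorname{Pic}Y$.

### Affineness

By the last sentence, an ample class can be written as $A_+-A_-$, where $A_\pm$ are effective, supported on $D$, and have no common component. It follows that every curve in $Y$ meets $D$, that $A_+\ne0$, and that $A_+$ has positive intersection with each of its own components.

If a component $C$ of $D$ meets $A_+$ without belonging to it, then for large $m$ the divisor $mA_++C$ again has positive intersection with each of its components. Since $D$ is connected, repeating this gives an effective divisor $A$ with that property and with support exactly $D$.

Then $A^2>0$, and $A\cdot C>0$ for every curve $C\subset Y$. By the Nakai–Moishezon criterion [H, V.1.10], these two conditions make $A$ ample. So $X$ is affine.

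### General type

Every blow-up was made at a node of the total transform of $G$, so

$$K_Y+D+E=\sigma^*(K_{\mathbb P^1\times\mathbb P^1}+G).$$

The divisor $K_{\mathbb P^1\times\mathbb P^1}+G$ has bidegree $(1,1)$, and $G$ has bidegree $(3,3)$. Since $xy=vy^{k+1}$, each component of $E$ has multiplicity $k+1\ge3$ in $\sigma^*G$. Therefore

$$3(K_Y+D)\ \sim\ \sigma^*G-3E\ \ge\ D.\tag{4}$$

A multiple of $D$ dominates the ample divisor $A$, so $K_Y+D$ is big. This proves Theorem 2. ∎
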